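# Clifford Twists and the Noether Bound for Quantum Polynomial Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far Noether's degree bound extends to a finite group $G$ acting on a quantum polynomial ring. For anticommuting generators the invariants are generated in degrees at most $\frac32|G|$, and the constant $\frac32$ is optimal. For skew-polynomial algebras with arbitrary parameters there is still a bound depending only on $|G|$. For general quantum polynomial rings there is no such bound, whatever the nontrivial group $G$, even among algebras that are finite over their centers.

*Mathematics Subject Classification:* 16W22, 16S38, 13A50

## 1 Introduction

**1.1.** Let a finite group $G$ act by graded automorphisms on a connected graded $\mathbb C$-algebra $A$ generated in degree one. Write $\beta(A^G)$ for the least $d$ such that $A^G$ is generated in degrees at most $d$. For a polynomial algebra, Noether [No] proved that $\beta(A^G)\le |G|$, however many variables there are.

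Noncommutative invariant theory replaces the polynomial algebra by three increasingly general classes:

- the algebra $\mathbb C_{-1}[\xi_1,\dots,\xi_n]$, with relations $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$;
- the *skew-polynomial algebras* $\mathbb C_q[x_1,\dots,x_n]$, with relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=q_{ij}q_{ji}=1$;
- the *quantum polynomial rings*, that is, noetherian Koszul Artin–Schelter regular domains with Hilbert series $(1-t)^{-n}$.

Kirkman, Kuzmanovich and Zhang [KKZ2] observed that Noether's inequality fails already in the first class: the transposition of $\xi_1$ and $\xi_2$ requires a generator of degree $3$. This raised the problem of finding a noncommutative Noether bound, which is discussed in [KKZ2, Ki, FKMP, KWZ].

Ferraro, Kirkman, Moore and Peng [FKMP] found cyclic groups with $\beta(A^G)=\frac32|G|$. Kirkman, Won and Zhang [KWZ] proved several upper bounds, among them $2|G|+n$ for the first class. Gandini [Ga] proved Noether's inequality for exterior algebras. For the three classes above, the earlier upper bounds known to us either grow with $n$ or need an additional hypothesis, such as regularity of $A^G$.

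**1.2.** We decide for each of the three classes whether a bound in terms of $|G|$ alone exists. Put $m=|G|$.

| Algebra $A$ | Bound on $\beta(A^G)$ | Statement |
|---|---|---|
| $\mathbb C_{-1}[\xi_1,\dots,\xi_n]$ | $\frac32 m$, attained for every $m\equiv 2 \pmod 4$ | Theorem 3.1 |
| $\mathbb C_q[x_1,\dots,x_n]$ | $m^{m^3}$, for all $n$ and $q$ | Theorem 4.1 |
| quantum polynomial ring | none, for each fixed $G\neq 1$ | Theorem 5.4 |

We do not determine the optimal function in the second row. It is at least $2m-1$ when $m$ is prime.

The proof of Proposition 2.4 uses a device of Khongsap and Wang [KW, Theorem 5.4]. Their Morita superequivalences of double affine Hecke algebras come from the substitutions
$$x_i\mapsto c_i\xi_i,\qquad \xi_i\mapsto c_ix_i,$$
in which Clifford generators $c_i$ turn anticommuting variables into commuting ones and back.

We use the first substitution to carry identities of commutative invariant theory over to anticommuting variables. The second attaches to each commuting variable a unit that normalizes the polynomial algebra. The generators in our counterexamples have a similar form, with units from the multiplicative group of a finite local ring in place of a Clifford algebra.

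**1.3.** Section 2 collects the commutative results that we need and transports them by the Clifford twist.

The three classes are treated in Sections 3, 4 and 5. In Section 3, noncyclic groups are handled by the twist and a theorem of Domokos and Hegedűs. Cyclic groups need a further argument, based on the structure of long zero-sum sequences. In Section 4 we show that any long monomial contains submonomials on which a deformation of Benson's commutative argument works.

The algebras of Section 5 belong to a known family. They are algebras of $I$-type in the sense of Gateva-Ivanova and Van den Bergh [GV] (see also [ESS]), attached to radical rings as in the work of Rump [Ru]. Other aspects of invariant theory for such algebras are studied in [HY]. The new point is the choice of the ring and of the automorphism.

Four elementary lemmas are proved in Appendix A.

## 2 Degree bounds and Clifford algebras

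### 2.1 The Hilbert ideal

Write $[\ell]=\{1,\dots,\ell\}$. For a connected graded algebra $B$, the elements of $B_+^2$ are called *decomposable*. Thus $\beta(B)$ is the top degree of $B_+/B_+^2$, and it does not increase on passing to a graded quotient.

The following argument goes back to Hilbert; see [KWZ] for its noncommutative use.

**Lemma 2.1.** *Let $A$ be generated in degree one. If $A_d\subseteq A\cdot A^G_+$, then $\beta(A^G)\le d$.*

*Proof.* A homogeneous invariant of degree greater than $d$ lies in $A_+A_d\subseteq A_+A^G_+$. Averaging over $G$ shows that it lies in $A_+^GA_+^G$. $\square$

### 2.2 Commuting variables

Let $G$ act on commuting variables $z_{i,g}$, for $i\in[\ell]$ and $g\in G$, by $\sigma(z_{i,g})=z_{i,\sigma g}$. For $S\subseteq[\ell]$, let $P_S$ be the span of the monomials $\prod_{i\in S}z_{i,g_i}$.

Take $\ell=m=|G|$. Then $P_{[m]}$ has the basis $e_h=\prod_a z_{a,h_a}$, indexed by $h\in G^m$. For $T\subseteq[m]$ and $\sigma\in G$, let $\sigma_Th$ be the tuple obtained from $h$ by replacing $h_a$ with $\sigma h_a$ for all $a\in T$.

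The next lemma is Benson's form of the argument of Fleischmann and Fogarty [Fl, Fo].

**Lemma 2.2.** *The vectors $\sum_{\sigma\in G}e_{\sigma_Th}$, with $T\ne\varnothing$ and $h\in G^m$, span $P_{[m]}$.*

*Proof.* List $G$ as $\gamma_1,\dots,\gamma_m$. Then
$$\sum_{\sigma\in G}\ \prod_{a=1}^m\big(z_{a,h_a}-z_{a,\sigma\gamma_a^{-1}h_a}\big)=0,$$
because the $a$th factor vanishes when $\sigma=\gamma_a$. Expand the product, and let $T$ be the set of factors in which the second term is chosen. The empty set contributes $me_h$. Every other $T$ contributes one of the stated vectors, up to sign. $\square$

Let $\beta(G)$ be the maximum of $\beta(S(V)^G)$ over all finite-dimensional complex $G$-modules $V$. Noether's theorem says that $\beta(G)\le|G|$.

**Proposition 2.3** ([DH]). *If $G$ is not cyclic, then $\beta(G)\le\frac34|G|$.*

### 2.3 The Clifford twist

Let $\mathcal C_\ell$ be the superalgebra with odd generators $c_1,\dots,c_\ell$ and relations $c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\neq j$. Tensor products with $\mathcal C_\ell$ follow the sign rule. For the case $Y=0$ of the next statement, compare [Ga].

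**Proposition 2.4.** *Let $V$ and $Y$ be finite-dimensional $G$-modules. Grade $E=\Lambda(V)\otimes S(Y)$ by length, giving both $V$ and $Y$ length one. Then $\beta(E^G)\le\beta(G)$.*

*Proof.* Regard $V$ as odd and $Y$ as even, and let $\ell>\beta(G)$. The invariants of length $\ell$ are spanned by the sums $\sum_\sigma\sigma(a_1\cdots a_\ell)$ with $a_i\in V\cup Y$. Fix such elements $a_i$, with parities $\epsilon_i\in\{0,1\}$.

In commuting variables, the corresponding sum is decomposable. Taking its multilinear component gives
$$\sum_{\sigma\in G}z_{1,\sigma}\cdots z_{\ell,\sigma}=\sum_k f_kf_k',\qquad f_k\in P_{S_k}^G,\quad f'_k\in P^G_{[\ell]\setminus S_k},\tag{2.1}$$
where each $S_k$ is nonempty and proper.

Define a linear map $\varphi_S:P_S\to E$ by sending $\prod_{i\in S}z_{i,g_i}$ to the product of the $g_i(a_i)$ in increasing order of $i$. This map is $G$-equivariant.

In $\mathcal C_\ell\otimes E$, the elements $c_i^{\epsilon_i}g(a_i)$ and $c_j^{\epsilon_j}g'(a_j)$ commute whenever $i\ne j$. Since (2.1) is multilinear, we may therefore substitute
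$$z_{i,g}\mapsto c_i^{\epsilon_i}g(a_i).$$
An element $f\in P_S$ becomes $\pm\big(\prod_{i\in S}c_i^{\epsilon_i}\big)\varphi_S(f)$, with a sign depending only on $S$. Move the Clifford generators to the left and cancel the unit $\prod_{i\in[\ell]}c_i^{\epsilon_i}$. The result is
$$\sum_{\sigma}\sigma(a_1\cdots a_\ell)=\sum_k\pm\,\varphi_{S_k}(f_k)\,\varphi_{[\ell]\setminus S_k}(f_k'),$$
which is decomposable in $E^G$. $\square$

### 2.4 Normal elements of degree one

Call a nonzero $v\in A_1$ *normal* if $vA_1=A_1v$. The generators of a skew-polynomial algebra are normal, and so are their images under graded automorphisms. The following facts are standard (cf. [KKZ1]). A proof is included in Appendix A.1.

**Lemma 2.5.**

1. *Any two normal elements of degree one in $\mathbb C_q[x_1,\dots,x_n]$ commute up to a nonzero scalar.*
2. *Every graded automorphism of $\mathbb C_{-1}[\xi_1,\dots,\xi_n]$ permutes the lines $\mathbb C\xi_i$.*

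## 3 The algebra with anticommuting generators

Throughout this section $A=\mathbb C_{-1}[\xi_1,\dots,\xi_n]$.

**Theorem 3.1.** *For every $n$ and every finite group $G$ of graded automorphisms of $A$,*
$$\beta(A^G)\le\tfrac32|G|.$$
*For every $m\equiv2\pmod 4$, equality holds for some group of order $m$ with $n=2$.*

The inequality is proved for noncyclic groups in Section 3.1 and for cyclic groups in Section 3.2. Sharpness is checked in Section 3.3.

### 3.1 Noncyclic groups

Put $V=A_1$, and let $Y$ be the span of the central elements $\xi_i^2$. Since $(\sum a_i\xi_i)^2=\sum a_i^2\xi_i^2$, the space $Y$ is spanned by the squares of elements of $V$. Hence it is $G$-stable.

**Proposition 3.2.** *We have $\beta(A^G)\le2\beta(G)$.*

*Proof.* Let $F_\ell$ be the span of all products of at most $\ell$ elements of $V\cup Y$. These spaces form a $G$-stable filtration. A basis of $F_\ell$ consists of the monomials
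$$\prod_i\xi_i^{\epsilon_i}(\xi_i^2)^{k_i},\qquad \epsilon_i\in\{0,1\},\quad \sum_i(\epsilon_i+k_i)\le\ell .$$
Thus $\operatorname{gr}A=\Lambda(V)\otimes S(Y)$. This algebra is graded both by length and by the degree inherited from $A$.

Let $f\in F_\ell\setminus F_{\ell-1}$ be a homogeneous invariant of degree $d>2\beta(G)$. Then $\ell\ge d/2>\beta(G)$. By Proposition 2.4, the symbol of $f$ is a sum of products of two bihomogeneous invariants of positive length. By averaging, each factor lifts to an invariant of $A$ with the same degree and filtration level.

Hence $f$ is congruent modulo $(A^G_+)^2$ to an invariant of degree $d$ in $F_{\ell-1}$. Induction on $\ell$ shows that $f$ is decomposable. $\square$

Together with Proposition 2.3, this proves the inequality in Theorem 3.1 when $G$ is not cyclic.

### 3.2 Cyclic groups

The trivial group needs no argument. Let $G=\langle\gamma\rangle$ have order $m\ge2$, and fix a primitive $m$th root of unity $\zeta$. An element has *weight* $a\in\mathbb Z/m$ if $\gamma$ multiplies it by $\zeta^a$.

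By Lemma 2.5, $\gamma$ permutes the lines $\mathbb C\xi_i$. Consider an orbit $O$ of size $s$, put $r=m/s$, and choose a generator $\xi$ whose line lies in $O$. The set
$$C_O=\{a\in\mathbb Z/m:\ \gamma^s(\xi)=\zeta^{as}\xi\}$$
is a coset of $r\mathbb Z/m\mathbb Z$. For $a\in C_O$ and $c\in C_O+C_O$, define
$$v_{O,a}=\sum_{k=0}^{s-1}\zeta^{-ak}\gamma^k(\xi),\qquad y_{O,c}=2\sum_{k=0}^{s-1}\zeta^{-ck}\gamma^k(\xi)^2 .$$

These elements have weights $a$ and $c$. As $O$, $a$ and $c$ vary, they form bases of $V$ and $Y$. We call them *letters*, and their products *words*. The letters $y_{O,c}$ are central, and
$$v_{O,a}v_{O',b}+v_{O',b}v_{O,a}=\begin{cases}y_{O,a+b}&\text{if }O=O',\\0&\text{otherwise.}\end{cases}\tag{3.1}$$
Changing $\zeta$ leaves the set of letters unchanged and multiplies all weights by a unit of $\mathbb Z/m$.

We need two arithmetic facts. A sequence in $\mathbb Z/m$ is a *minimal zero-sum sequence* if its sum is zero and no nonempty proper subsequence has sum zero.

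**Proposition 3.3** ([SC, Yu]). *Suppose that a minimal zero-sum sequence in $\mathbb Z/m$ has length at least $\lfloor m/2\rfloor+2$. After multiplication by a suitable unit, its terms are represented by positive integers with sum $m$.*

**Lemma 3.4.** *If $1\in C_O+C_O$, then there is an integer $b$ with $m/2\le 2b-1\le m$ such that both $b$ and $m+1-b$ represent elements of $C_O$.*

Lemma 3.4 is proved in Appendix A.2.

*Proof of the inequality in Theorem 3.1 for cyclic groups.* Fix $d>3m/2$. The space $A^G_d$ is spanned by words of degree $d$ and weight zero. We show that every such word is decomposable, by induction on its number $\ell$ of letters.

By (3.1), interchanging adjacent letters changes a word only by a sign and possibly by a shorter word of the same degree and weight. The induction hypothesis therefore gives two rules for words of degree $d$ and weight zero with $\ell$ letters.

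- **(a)** Modulo decomposable elements, the letters may be reordered at the cost of a sign.
- **(b)** The word is decomposable if a nonempty proper subcollection of its letters has weight zero.

Let $w$ be such a word. By (b), we may assume that its weights form a minimal zero-sum sequence. We have $\ell\ge d/2>3m/4$. For $m\ge3$ this implies $\ell\ge\lfloor m/2\rfloor+2$, and for $m=2$ the sequence must be $(1,1)$. By Proposition 3.3, we may thus choose $\zeta$ so that the weights are positive integers $w_1,\dots,w_\ell$ with sum $m$.

Let $d_i\in\{1,2\}$ be the degree of the $i$th letter. Then
$$\sum_i(2w_i-d_i)=2m-d<m/2.\tag{3.2}$$
Call a letter *basic* if it has degree two and weight one. A basic letter contributes zero to (3.2), and any other letter contributes at least $w_i$. The letters that are not basic therefore have total weight less than $m/2$. It follows that $w$ contains more than $m/2$ basic letters.

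Choose one of them, say $y=y_{O,1}$. Take $b$ from Lemma 3.4 and put $a=m+1-b$. Since $b\le(m+1)/2$, the word $w$ contains at least $b$ basic letters. These are central, so
$$w=y\,p\,w',$$
where $p$ is a product of $b-1$ basic letters and $w'$ has weight $m-b$.

Both $v_{O,a}p$ and $v_{O,b}w'$ are invariants of positive degree. Their supercommutator, taken with respect to the parity of the degree, is therefore decomposable. By (3.1), it equals
$$y\,p\,w'+\sum_j\pm\,p\,v_{O,b}\,w'_j.\tag{3.3}$$
Here $j$ runs over the occurrences in $w'$ of letters of the form $v_{O,c}$, and $w'_j$ is obtained by replacing that occurrence with $y_{O,a+c}$.

Each word $p\,v_{O,b}\,w'_j$ has $\ell$ letters, degree $d$ and weight zero. Let $c\geq1$ be the weight of the replaced letter. By (3.2),
$$2c-1<m/2\le2b-1,$$
so $c\le b-1$. The letter $y_{O,a+c}$, together with $b-1-c$ letters of $p$, has weight $a+b-1=m$. This subcollection is proper because it omits $v_{O,b}$.

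By (b), every term of the sum in (3.3) is decomposable. Hence so is $w$. $\square$

### 3.3 Sharpness

The following groups were found in [FKMP]. We include a short verification of the lower bound, which completes the proof of Theorem 3.1.

**Example 3.5.** Let $n=2$ and let $r$ be odd. Let $G$ be generated by the transposition of $\xi_1,\xi_2$ and by a scalar automorphism of order $r$. Then $|G|=2r$.

Put $v_\pm=\xi_1\pm\xi_2$. The quotient
$$\bar A=A/(\xi_1^2+\xi_2^2)=\mathbb C\langle v_+,v_-\rangle/(v_+^2,v_-^2)$$
has the alternating words in $v_+,v_-$ as a basis. Such a word is invariant exactly when its length is divisible by $r$ and it contains $v_-$ an even number of times.

There is no invariant word of length $2r$, and there is exactly one of length $3r$. The latter is therefore indecomposable. Since $A^G$ maps onto $\bar A^G$, we obtain $\beta(A^G)\ge3r$.

## 4 The skew-polynomial algebras with arbitrary parameters

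In this section $A=\mathbb C_q[x_1,\dots,x_n]$. The parameters need not be roots of unity.

### 4.1 A bound independent of the parameters

**Theorem 4.1.** *Let $G$ be a group of graded automorphisms of $A$ of finite order $m$, and put $N=(m^m+1)^{m(m-1)}$. Then $A_{mN}\subseteq A\cdot A_+^G$. Consequently*
$$\beta(A^G)\le mN\le m^{m^3}.$$

Call a function on the subsets of a finite set *multiplicative* if it has the form $S\mapsto\prod_{i\in S}\lambda_i$ with all $\lambda_i\ne0$. The proof uses the following lemma, which is proved in Appendix A.3.

**Lemma 4.2.** *Let $F$ be a linear combination of at most $N$ multiplicative functions on the subsets of an $N$-element set. If $F(\varnothing)\ne0$, then $F(S)\ne0$ for some nonempty $S$.*

*Proof of Theorem 4.1.* We begin by deforming the vectors of Lemma 2.2. Introduce commuting indeterminates $Q_{ab}(g)$, for $1\le a<b\le m$ and $g\in G$, and put
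$$\kappa_T(h)=\prod_{\substack{a\in T,\ b\notin T\\ a<b}}Q_{ab}(h_a^{-1}h_b),\qquad \rho_{T,h}=\sum_{\sigma\in G}\kappa_T(\sigma_Th)\,e_{\sigma_Th}.$$

When all the indeterminates equal $1$, the vectors $\rho_{T,h}$ with $T\ne\varnothing$ span $P_{[m]}$. Choose $m^m$ of them that form a basis at this point, and let $\Delta(Q)$ be their determinant in the basis $(e_h)$. Then $\Delta(1)\ne0$. Each matrix entry has degree at most one in each indeterminate, so $\Delta$ has degree at most $m^m$ in each.

Now let $u_1\cdots u_{mN}$ be a monomial, with each $u_i$ one of the generators of $A$. By Lemma 2.5, there are nonzero scalars $\lambda_{ij}(g)$ such that
$$g(u_j)\,u_i=\lambda_{ij}(g)\,u_i\,g(u_j).$$
Divide $[mN]$ into consecutive intervals $I_1,\dots,I_m$ of size $N$. For subsets $S_a\subseteq I_a$, let $X_a$ be the ordered product of the $u_i$ with $i\in S_a$, and specialize
$$Q_{ab}(g)=\prod_{i\in S_a,\ j\in S_b}\lambda_{ij}(g).\tag{4.1}$$
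Then, for $a<b$ and $h\in G^m$,
$$h_b(X_b)\,h_a(X_a)=Q_{ab}(h_a^{-1}h_b)\,h_a(X_a)\,h_b(X_b).\tag{4.2}$$

We claim that the $S_a$ can all be chosen nonempty with $\Delta(Q)\ne0$. When they are all empty, $\Delta(Q)=\Delta(1)\ne0$. Fix all the sets except $S_a$. Only $m(m-1)$ of the quantities (4.1) involve $S_a$, and each is a multiplicative function of $S_a$. By the degree bound, $\Delta(Q)$ is then a linear combination of at most $N$ multiplicative functions of $S_a$. Lemma 4.2 allows us to replace an empty $S_a$ by a nonempty one while keeping $\Delta(Q)\neq0$. Doing so for $a=1,\dots,m$ in turn proves the claim.

With this choice, define a linear map
$$\pi:P_{[m]}\to A,\qquad \pi(e_h)=h_1(X_1)\cdots h_m(X_m).$$
By (4.2),
$$\pi(\rho_{T,h})=\Big(\prod_{b\notin T}h_b(X_b)\Big)\sum_{\sigma\in G}\sigma\Big(\prod_{a\in T}h_a(X_a)\Big),$$
where both products are taken in increasing order. For $T\ne\varnothing$ this lies in $A\cdot A_+^G$, because every $X_a$ has positive degree.

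Since $\Delta(Q)\ne0$, the vectors $\rho_{T,h}$ with $T\neq\varnothing$ span $P_{[m]}$. Hence the whole image of $\pi$ lies in $A\cdot A^G_+$, and in particular so does $X_1\cdots X_m$. Moving the unused generators to the left shows that $u_1\cdots u_{mN}$ is a left multiple of $X_1\cdots X_m$.

Thus $A_{mN}\subseteq A\cdot A^G_+$, and Lemma 2.1 applies. The inequality $mN\le m^{m^3}$ is clear for $m=1$, and follows from $m^m+1\le m^{m+1}$ for $m\ge2$. $\square$

### 4.2 A lower bound

The constant $\frac32$ does not survive for general parameters.

**Example 4.3.** Let $p$ be prime and put $d=2p-1$. Let $w_1,\dots,w_d\in\mathbb F_p^2$ consist of $p-1$ copies of $(1,0)$, $p-1$ copies of $(0,1)$, and one copy of $(1,1)$. Only the empty subsequence and the whole sequence have sum zero.

Choose an anisotropic quadratic form $\nu$ on $\mathbb F_p^2$. Define
$$b_{ij}=\nu(w_i)+\nu(w_j)-\nu(w_i+w_j)\quad(i<j),\qquad a_i=\nu(w_i)-\sum_{j>i}b_{ij}.$$
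Let $\zeta$ be a primitive $p$th root of unity. Take generators $x_{i,g}$, for $i\in[d]$ and $g\in\mathbb F_p$, which commute when the first indices agree and otherwise satisfy
$$x_{i,g}x_{j,h}=\zeta^{b_{ij}(g-h)}x_{j,h}x_{i,g}\qquad(i<j).$$

The group $G=\mathbb Z/p$ acts by translating the second index. The eigenvectors $u_{i,a}=\sum_g\zeta^{ag}x_{i,g}$ satisfy
$$u_{i,a}u_{j,c}=u_{j,c-b_{ij}}\,u_{i,a+b_{ij}}\qquad(i<j).$$
The monomials $u_{1,c_1}\cdots u_{d,c_d}$ form a basis of the component of multidegree $(1,\dots,1)$. For each $S\subseteq[d]$, multiplication identifies this basis with the set of pairs consisting of an ordered monomial on $[d]\setminus S$ followed by one on $S$. A monomial is invariant exactly when its second indices sum to zero.

For $u=u_{1,a_1}\cdots u_{d,a_d}$, the second indices of the right factor sum to
$$\sum_{i\in S}a_i+\sum_{i\in S,\ j\notin S,\ j>i}b_{ij}=\nu\Big(\sum_{i\in S}w_i\Big).$$
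This vanishes exactly for $S=\varnothing$ and $S=[d]$. So $u$ is an indecomposable invariant, and $\beta(A^G)\ge2p-1$.

## 5 The quantum polynomial rings

We now multiply commuting variables by units of a finite local ring, in a form resembling $\xi_i=c_ix_i$.

### 5.1 The definition of $A(R,X)$

Let $R$ be a finite commutative local ring with maximal ideal $\mathfrak n$, and let $U=1+\mathfrak n$. Let $X\subseteq\mathfrak n$ be a subset stable under multiplication by $U$. The group $U$ acts on the polynomial algebra $\mathbb C[z_b:b\in X]$ by $u(z_b)=z_{ub}$. We write $[u]$ for the element $u$ viewed in the skew group algebra $\mathbb C[z_b:b\in X]\rtimes U$.

**Definition 5.1.** The algebra $A(R,X)$ is the subalgebra of $\mathbb C[z_b:b\in X]\rtimes U$ generated by the degree-one elements
$$x_b=z_b\,[1+b],\qquad b\in X.$$

### 5.2 A monomial basis and regularity

For a commutative monomial $\mu=z_{b_1}\cdots z_{b_k}$, put
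$$u_\mu=1+b_1+\dots+b_k\in U,\qquad \widehat\mu=\mu\,[u_\mu].$$

**Proposition 5.2.** *The elements $\widehat\mu$ form a basis of $A(R,X)$, and*
$$\widehat\mu\;\widehat\nu=\widehat{\lambda},\qquad\text{where }\ \lambda=\mu\cdot u_\mu(\nu)\ \text{ and }\ u_\lambda=u_\mu u_\nu.\tag{5.1}$$
*The algebra $A(R,X)$ and all its tensor powers are quantum polynomial rings, and they are finite modules over their centers.*

*Proof.* Put $\lambda=\mu\cdot u_\mu(\nu)$. Summing the indices of the variables in $\lambda$ gives
$$u_\lambda=u_\mu+u_\mu(u_\nu-1)=u_\mu u_\nu .$$
This proves (5.1). In particular $\widehat\mu\,x_b=\widehat{\mu z_{u_\mu b}}$. Multiplication by $u_\mu$ permutes $X$, so
$$\{\widehat\mu\,x_b:b\in X\}=\{\widehat{\mu z_b}:b\in X\}.\tag{5.2}$$
The elements $\widehat\mu$ are linearly independent. By (5.1) and (5.2), they form the monoid generated by the $x_b$. Hence they are a basis of $A(R,X)$, whose Hilbert series is $(1-t)^{-|X|}$.

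A monoid generated by finitely many elements $x_b$ is *of $I$-type* if there is a bijection $\mu\mapsto\widehat\mu$ onto it from the free commutative monoid on the $z_b$, which preserves the identity and satisfies (5.2). By [GV, Theorem 1.4 and Corollary 1.5], the algebra of such a monoid is a noetherian Koszul domain of finite global dimension. It also satisfies the Auslander condition and is finite over its center. The convention in [GV] is the left-handed one, but these conclusions are left-right symmetric.

A noetherian connected graded Auslander regular algebra of polynomial growth is Artin–Schelter regular [Le, Theorem 6.3]. Finally, a direct product of monoids of $I$-type is again of $I$-type, by taking the product of the bijections. This covers the tensor powers. $\square$

**Example 5.3.** For $R=\mathbb Z/8$ and $X=\{2,6\}$, we have $x_2^2=z_2z_6=x_6^2$. Comparing Hilbert series shows that $A(R,X)\cong\mathbb C_{-1}[\xi_1,\xi_2]$, with $x_2$ and $x_6$ corresponding to $\xi_1\pm\xi_2$.

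### 5.3 Indecomposable invariants of large degree

**Theorem 5.4.** *Let $G$ be a nontrivial finite group and let $d\ge2$. There is a quantum polynomial ring $B$, finite over its center, with a faithful graded action of $G$ such that*
$$\beta(B^G)\ge d.$$

Fix a prime $p$ dividing $|G|$, and take
$$R=\mathbb F_p[t_1,\dots,t_d]/(t_1,\dots,t_d)^{p2^d},\qquad X=\mathfrak n.$$
For $S\subseteq[d]$, put $f_S=1+\sum_{i\in S}t_i\in U$. We use the following property of this ring, proved in Appendix A.4.

**Lemma 5.5.** *The classes of the $f_S$ with $S\neq\varnothing$ are linearly independent in the $\mathbb F_p$-vector space $U/U^p$.*

*Proof of Theorem 5.4.* Put $A=A(R,X)$, and let $\zeta$ be a primitive $p$th root of unity. By Lemma 5.5, there is a character $\chi:U\to\langle\zeta\rangle$ such that
$$\chi(f_{[d]})=1,\qquad \chi(f_S)=\zeta\quad\text{for }\ \varnothing\ne S\ne[d].\tag{5.3}$$
By (5.1), the formula $\gamma(\widehat\mu)=\chi(u_\mu)\widehat\mu$ defines a graded automorphism of $A$. It has order $p$, since $\gamma(x_{t_1})=\zeta x_{t_1}$. Put $C=\langle\gamma\rangle$.

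The algebra $A^C$ has as a basis the elements $\widehat\mu$ with $\chi(u_\mu)=1$. This basis is closed under multiplication. Consequently a basis element is decomposable only if it is a product of two basis elements of $A^C$ of positive degree.

Take $\lambda=z_{t_1}\cdots z_{t_d}$. Then $u_\lambda=f_{[d]}$, so $\widehat\lambda$ is invariant. Suppose that $\widehat\lambda=\widehat\mu\,\widehat\nu$ with both factors of positive degree. By (5.1), $\mu$ divides $\lambda$. Thus $u_\mu=f_S$ for a nonempty proper subset $S$, and (5.3) shows that $\widehat\mu$ is not invariant. Hence $\widehat\lambda$ is indecomposable, and $\beta(A^C)\ge d$.

We pass from $C$ to $G$ by inducing the action, as Schmid [Sch] does in the commutative case. Identify $C$ with a subgroup of $G$, choose coset representatives $g_1=1,g_2,\dots,g_k$ for $G/C$, and put $B=A^{\otimes k}$. If $gg_i=g_jc$ with $c\in C$, let $g$ send an element $a$ of the $i$th tensor factor to $c(a)$ in the $j$th.

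This defines an action of $G$ on $B$ by graded automorphisms. An element acting trivially preserves the first factor, so it lies in $C$ and acts trivially on $A$. The action is therefore faithful.

Let $\pi:B\to A$ be the algebra map that is the identity on the first factor and kills the positive-degree parts of the others. It is $C$-equivariant, so $\pi(B^G)\subseteq A^C$. Conversely, place $f\in A_+^C$ in the first factor. Then $\sum_ig_i(f)$ is $G$-invariant, and $\pi$ maps it to $f$. Thus $B^G$ maps onto $A^C$, and
$$\beta(B^G)\ge\beta(A^C)\ge d.$$
The algebra $B$ has the required properties by Proposition 5.2. $\square$

**Remark 5.6.** The proof of Theorem 4.1 works over any field in which $|G|$ is invertible. The proof of Theorem 5.4 works over any field containing a primitive $p$th root of unity for some prime $p$ dividing $|G|$.

## A Appendix: proofs of four lemmas

### A.1 Proof of Lemma 2.5

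Let $v=\sum a_ix_i$ be normal, fix $k$, and write $vx_k=wv$ with $w\in A_1$. Order exponent vectors lexicographically. The largest exponent of a product is the sum of the largest exponents of its factors, and the same holds for the smallest. So the largest and smallest exponents of $w$ both equal that of $x_k$. Hence $w=\lambda x_k$ for a scalar $\lambda$.

Comparing coefficients gives $q_{ik}=\lambda$ whenever $a_i\ne0$. Thus the rows of $(q_{ij})$ indexed by the support of $v$ coincide. The corresponding columns coincide too, because $q_{ji}=q_{ij}^{-1}$.

If $v'$ is also normal, then $q_{ij}$ is constant for $i$ in the support of $v$ and $j$ in the support of $v'$. This proves part 1.

For anticommuting generators, distinct rows differ, since $q_{ii}=1$ and $q_{ji}=-1$ for $j\ne i$. The only normal elements of degree one are then the multiples of the $\xi_i$. This proves part 2. $\square$

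### A.2 Proof of Lemma 3.4

Write $C_O=a_0+r\mathbb Z/m\mathbb Z$. The hypothesis says that $2a_0\equiv1\pmod r$. Hence $r$ is odd, and an integer $a$ represents an element of $C_O$ exactly when $r$ divides $2a-1$.

If $s=m/r$ is odd, define $b$ by $2b-1=m$. If $s$ is even, define $b$ by $2b-1=m-r$, and note that $r\le m/2$. In both cases $2b-1$ is an odd multiple of $r$ lying between $m/2$ and $m$.

The number $2(m+1-b)-1=2m-(2b-1)$ is also divisible by $r$. So both $b$ and $m+1-b$ represent elements of $C_O$. $\square$

### A.3 Proof of Lemma 4.2

Identify the set with $[N]$. Allowing zero coefficients, write $F(S)=\sum_{k=1}^N\alpha_k\prod_{i\in S}\lambda_{k,i}$ with all $\lambda_{k,i}\ne0$. Then
$$\sum_{S\subseteq[N]}F(S)\prod_{i\notin S}(-\lambda_{i,i})=\sum_{k=1}^N\alpha_k\prod_{i=1}^N(\lambda_{k,i}-\lambda_{i,i})=0,$$
since the factor with $i=k$ vanishes. The term on the left with $S=\varnothing$ is nonzero, so some other term is nonzero as well. $\square$

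### A.4 Proof of Lemma 5.5

Consider the polynomial $F=\prod_{S\ne\varnothing}f_S^{\,e_S}$ with $0\le e_S<p$, and suppose that its image in $R$ is a $p$th power.

In characteristic $p$, a $p$th power involves only monomials whose exponents are all divisible by $p$. Since
$$\deg F\le(p-1)(2^d-1)<p2^d,$$
no monomial of $F$ is lost in $R$. So $F$ involves only such monomials, and is therefore a $p$th power in $\mathbb F_p[t_1,\dots,t_d]$.

The $f_S$ with $S\neq\varnothing$ are pairwise nonassociate irreducible polynomials. Unique factorization forces $e_S=0$ for every $S$. $\square$
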